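# Equilibration of an isolated quenched Bose gas: the time regimes of a collisional cascade

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how an isolated, weakly interacting Bose condensate equilibrates after a fast interaction quench. We use the nonlinear Beliaev–Landau kinetic equation with the full Bogoliubov spectrum and vertex, so there is no bath and no adjustable parameter. For large deposited energy we obtain the momentum distribution explicitly, with a proved error bound. The energy stored in the $k^{-4}$ tail cascades to low momentum. The depletion grows as $t^2$, and the prethermal plateau is buried under a $t^4$ contribution before its own modes are damped. Bose stimulation then produces an infrared runaway, which is followed by thermalization. At fixed heating per atom, the depletion, plateau and thermalization times scale as $(na^3)^{-1/4}$, $(na^3)^{-3/8}$ and $(na^3)^{-2/5}$ in units of $\hbar/gn$. All are parametrically shorter than the Beliaev time $(na^3)^{-1/2}$.

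---

*Introduction–* Quench experiments on Bose gases show that the time a mode needs to settle depends strongly on its momentum [1–3]. Bogoliubov theory accounts for the first oscillations of the momentum distribution $n_k$, but has no relaxation [4]. Rançon and Levin [5] added an Ohmic bath and identified three regimes: oscillations, a false equilibrium of the large-$k$ modes, and full equilibrium. In their model the damping strength and the evolution of the condensate are inputs, and the bath absorbs the quench energy.

Later work turned to the isolated gas. Menegoz and Silva [6] studied the departure from the prethermal state, and Colussi *et al.* [7] treated the unitary gas with cumulants. Closest to the present paper, Van Regemortel *et al.* [8] derived the kinetic equation that holds after a ramp of duration $t_r$, and noted that the deposited energy grows as $t_r^{-1/2}$. They integrated the equation numerically for a final temperature near $gn$, finding thermalization on the Beliaev scale $t_0(na^3)^{-1/2}$, where $t_0=\hbar/gn$. Mathematical studies have established existence, lower bounds and linearized relaxation with low-temperature forms of the vertex [9], and local decay for classical three-wave equations [10]. These works do not give the evolution after a fast quench.

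Here we solve that problem. The mechanism is related to collisional avalanches in condensates [11] and to the "bottom-up" thermalization of gluon plasmas [12]. Its linear, free-particle limit is a fragmentation process of the type solved by Filippov and by Ziff and McGrady [13]. Our contribution is the controlled solution of the nonlinear equation, from phonons to the tail, and the time regimes that follow from it.

We begin with a heuristic estimate, which is not used in the proofs. Set $\hbar=m=k_B=gn=1$, with $g=4\pi a$, and define

$$\alpha=\sqrt{4\pi na^3},\qquad \tau=2\alpha t .$$

A fast atom hits the condensate at the rate $8\pi a^2nk$, which is $k$ per unit $\tau$. By time $\tau$, the energy of the tail has therefore moved down to $k\sim1/\tau$. If the energy density is of order $L$, the occupation there is of order $L\tau^5$. A collision shares energy uniformly between two atoms, so at lower momenta the occupation is $L\tau^4/k$, and the number of excited atoms is $L\tau^2$. This suggests three scales: $L^{-1/2}$, $L^{-1/4}$ and $L^{-1/5}$. The estimate misses a fourth, because stimulated scattering on a $1/k$ spectrum is logarithmically enhanced.

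*Overview of Kinetic Approach–* Write

$$\kappa=\sqrt{k^2+4},\quad x=E_k=\frac{k\kappa}{2},\quad s=\frac k\kappa,\quad w=\frac{k^2}{k^2+2},\quad \rho=\kappa w ,$$

so that $k^2dk=\rho\,dx$. For isotropic quasiparticle occupations $f_k=f(x)$, the Beliaev–Landau equation [8,14] is

$$\rho\,\partial_\tau f(x)=\int_0^xJ(y,x-y)\,dy-2\int_0^\infty J(x,y)\,dy, \tag{1}$$

$$J(x,y)=2W(x,y)\big\{f(x)f(y)-f(x+y)[1+f(x)+f(y)]\big\}. \tag{2}$$

With indices $1,2,3$ referring to the energies $x,y,x+y$, the kernel is

$$W=\frac{w_1w_2w_3}{16}(3+r)^2,\qquad r=\frac{s_1+s_2-s_3}{s_1s_2s_3}. \tag{3}$$

Equation (1) is our model. We make no further approximation.

An instantaneous quench of an ideal condensate gives $f_k=v_k^2=(1-s)^2/4s$, whose energy is infinite. We allow any initial distribution $f^0$ with

$$0\le f^0_k\le Bv_k^2,\qquad L=\int_0^\infty k^2E_kf_k^0\,dk<\infty , \tag{4}$$

where $B$ is fixed. A smooth monotone ramp from $g=0$, treated in Bogoliubov theory, satisfies (4) with $B=1$. As it becomes fast, $f_k^0\to v_k^2$ and $L\to\infty$. The energy deposited per atom is $\varepsilon=2\alpha L/\pi$.

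The atomic momentum distribution, averaged over the Bogoliubov oscillation, is

$$\bar n_k=v_k^2+(1+2v_k^2)f_k . \tag{5}$$

For $f_k=v_k^2$ it equals $1/2E_k^2$. This is the prethermal plateau.

The Supplemental Materials show that (1) has a unique global solution of finite number and energy, and prove the results below.

*Dynamics of the momentum distribution–* Let $\Theta$ be the power-series solution of

$$5\zeta\,\Theta''+9\,\Theta'=\tfrac43\Theta^2,\qquad \Theta(0)=1 . \tag{6}$$

It increases and diverges at a point $\zeta_*$ with $27/2\le\zeta_*\le45/2$.

**Theorem 1.** *Fix $B$ and $0<\zeta_1<\zeta_*$. There are constants $C$ and $L_0$ such that, for every initial distribution (4) with $L\ge L_0$, every time*

$$L^{-1}\le\tau\le\tau_1\equiv\Big(\frac{5\zeta_1}{L\ln L}\Big)^{1/5},$$

*and almost every $k>0$,*

$$f_k(\tau)=e^{-k\tau}\left[f_k^0+\frac{L\tau^4}{3\kappa}\,\Theta\Big(L\tau^5\ln_+\frac1{\kappa\tau}\Big)\right]+\mathcal R_k(\tau), \tag{7}$$

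*where $\ln_+=\max(\ln,0)$ and*

$$|\mathcal R_k|\le C\delta\,\Big(v_k^2+\frac{L\tau^4}{\kappa}\Big)e^{-k\tau/2},\qquad \delta=(L\tau)^{-1/3}+L\tau^5 .$$

The parameter $\delta$ tends to zero throughout $L^{-1}\ll\tau\le\tau_1$. The first term in (7) describes quasiparticles that have not collided. The second is the cascade, and it depends on the quench protocol only through $L$.

For later times, let $f_T=(e^{x/T}-1)^{-1}$ have energy $L$, so that $T\propto L^{2/5}$ at large $L$. The fraction of the energy that is out of place is

$$\Delta(\tau)=\frac1{2L}\int_0^\infty k^2E_k\,|f-f_T|\,dk\in[0,1].$$

**Theorem 2.** *Take any sequence of initial distributions (4) with $L\to\infty$, and any sequence of times $\tau$. If $L\tau^5\to0$, then $\Delta\to1$. If $L\tau^5\to\infty$, then $\Delta\to0$.*

We now read off the regimes for a fast ramp, as $L\to\infty$.

First, the condensate starts to empty. For $L^{-1}\ll\tau\le\tau_1$, integration of (5) and (7) gives

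$$1-\frac{n_0}{n}=\alpha\Big(1+\frac{2L\tau^2}{3\pi}\Big)[1+o(1)]. \tag{8}$$

The depletion accelerates, in contrast with the exponential relaxation adopted for illustration in Ref. [5].

Second, the plateau is lost. At fixed $k$ and for $\tau$ of order $L^{-1/4}$,

$$\bar n_k=\frac{1+o(1)}{2E_k^2}\left[1+\Big(\frac{\tau}{\tau_{\rm pl}(k)}\Big)^4\right],\qquad \tau_{\rm pl}(k)=\Big[\frac{6}{Lk(k^2+2)}\Big]^{1/4}. \tag{9}$$

Larger momenta leave the plateau first, with $\tau_{\rm pl}\propto k^{-1/4}$ for phonons and $k^{-3/4}$ for particles. Damping is not the cause. The full Beliaev–Landau damping rate $\Gamma_k$ satisfies

$$\int_0^\tau\Gamma_k\,d\tau'=k\tau+O(\tau+L\tau^5) \tag{10}$$

uniformly in $k$ for $\tau\le\tau_1$, and this tends to zero at $\tau_{\rm pl}(k)$. The mode is filled from above before it has been damped.

Modes far in the tail do not settle into a false equilibrium either. For $1/\tau_1\ll k\ll L$, the cascade term peaks at $\tau=4/k$. It then exceeds $v_k^2$ by the factor $256L/(3e^4k)$.

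Third, stimulation takes over at low momentum. At fixed $k$ and $\tau=\tau_1$, it multiplies the cascade by $\Theta(\zeta_1)+o(1)$. This factor is unbounded as $\zeta_1\to\zeta_*$. By Theorem 2, the runaway occurs while almost all the energy is still out of equilibrium.

Finally, the gas thermalizes at $\tau\sim L^{-1/5}$. This is the collision time of a thermal atom, however high in momentum the energy was first placed.

At fixed $\varepsilon$ we have $L\propto(na^3)^{-1/2}$, which gives the last column below.

| Event | $\tau$ | Scaling of $t/t_0$ |
|---|---|---|
| Depletion doubles | $(3\pi/2L)^{1/2}$ | $(na^3)^{-1/4}$ |
| $\bar n_k$ doubles | $\tau_{\rm pl}(k)$ | $(na^3)^{-3/8}$ |
| Infrared runaway | $[5\zeta_*/(L\ln L)]^{1/5}$ | $(na^3)^{-2/5}[\ln(1/na^3)]^{-1/5}$ |
| Thermalization | $\sim L^{-1/5}$ | $(na^3)^{-2/5}$ |

The theorems concern Eq. (1); its range of validity rests on the usual physical estimates. The contact vertex requires $ka\ll1$ at the ramp cutoff, that is, $\varepsilon\ll1$. Four-quasiparticle collisions and the change of $n_0$ enter at the order of the depletion, which is $\alpha L^{3/5}\sim\alpha^{2/5}\varepsilon^{3/5}\ll1$ at thermalization. Fast atoms must stay in the sample, and recombination heating must be negligible. The last regimes separate only at very large $L$. We make no claim about quenches to unitarity.

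*Conclusion–* After a fast quench, an isolated Bose gas is driven to equilibrium by its own high-momentum tail. The deposited energy replaces both the bath coupling and the prescribed condensate dynamics of Ref. [5], and it fixes four distinct time scales. The $t^2$ depletion (8) and the $t^4$ growth (9) contain the same coefficient $L$, so measuring both would test the theory without a fit to the damping.

## Supplemental materials

Constants $C,c>0$ depend at most on $B$ and $\zeta_1$. We treat $k$ and $x=E_k$ as interchangeable arguments. We use

$$k\le x,\qquad \rho\le k\le\sqrt{2x}\le\kappa,\qquad k\le \frac{dx}{dk}=\frac{k^2+2}{\kappa}\le\kappa ,$$

and the fact that $k(x)$ is concave, hence subadditive.

### A. Initial state and kernel

During a ramp, the coefficients relating instantaneous to initial quasiparticles obey

$$\dot\beta_\pm=-iE\beta_\pm+\frac{\dot E}{2E}\beta_\mp^*,\qquad |\beta_+|^2-|\beta_-|^2=1 .$$

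For a monotone ramp from $g=0$, this gives $\operatorname{arsinh}|\beta_-|\le\frac12\int|\dot E|\,dt/E=\frac12\ln(1/s)$. Hence $f^0=|\beta_-|^2\le v^2$.

Equation (1) is the isotropic form of Eq. (22) of Ref. [8]. The vertex there is

$$A=u_1u_2u_3+v_1v_2v_3+(u_3+v_3)(u_1v_2+v_1u_2).$$

With $u\pm v=s^{\pm1/2}$, it equals $\frac14(3+r)\sqrt{s_1s_2s_3}$. For the two partner momenta, use $d^3q=(2\pi/k)\,q\,dq\,q'dq'$ and $q\,dq=(w/s)\,dE_q$. The triangle inequalities hold on shell by subadditivity. The resulting prefactor is $g^2n/\pi=4\alpha$, which gives (1)–(3).

**Lemma 1.** *The kernel is symmetric and satisfies*

$$\tfrac9{16}w_1w_2w_3\le W\le\tfrac94w_1w_2w_3,\qquad 0\le\partial_y\ln W\le\frac{C}{y(1+y)}, \tag{S1}$$

$$w(x)\Big(1-\frac C{1+y}\Big)\le W(x,y)\le w(x). \tag{S2}$$

*Proof.* Put $\omega=\sqrt{1+x^2}$. Then $s=x/(1+\omega)$ and $w=1-1/\omega$, and

$$s'/s=1/(x\omega),\qquad 0\le-s''\le2s/\omega^3 .$$

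Concavity of $s$ gives $r\ge0$.

Let $\Sigma=s_1+s_2$ and $\Pi=s_1s_2$. The bound $r\le3$ means $s_3\ge\Sigma/(1+3\Pi)$. Since $x=2s/(1-s^2)$, energy conservation turns this into

$$\frac{1-\Pi}{(1+\Pi)^2-\Sigma^2}\ge\frac{1+3\Pi}{(1+3\Pi)^2-\Sigma^2}.$$

This reduces to $\Sigma^2\ge\Pi(1+3\Pi)$, which holds because $\Sigma^2\ge4\Pi$ and $\Pi\le1$. The first part of (S1) follows.

Next, $16W=[(3+r)s_1s_2s_3]^2\prod_i(1+1/\omega_i)$, so

$$\partial_y\ln W=\sum_{i=2,3}\Big(\frac6{3+r}-w_i\Big)\frac{s_i'}{s_i}+\frac{2(s_2'-s_3')}{(3+r)s_1s_2s_3}.$$

Each term is nonnegative and at most $C/(y\omega_2)$. For the last term, use $s_2'-s_3'\le2xs_3/\omega_2^3$ if $x\le1$, and $s_2'-s_3'\le s_2'$ if $x\ge1$.

Finally, $W\to w(x)$ as $y\to\infty$. Integrating the derivative bound gives (S2). ∎

### B. The free cascade and global solutions

Set $F=\kappa f$ and $IF(k)=\int_k^\infty F\,dq$. Equation (1) becomes

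$$\partial_\tau F=-kF+4IF+H[F],\qquad H[F]=H_1F+H_2(F,F). \tag{S3}$$

The linear correction is

$$H_1F=(k-\gamma)F-4\int_k^\infty[1-K(k,q)]F(q)\,dq,$$

$$\gamma=\frac2\rho\int_0^xW(y,x-y)\,dy,\qquad K=\frac{W(x,E_q-x)}{w(x)}\,\frac{q^2+2}{q^2+4}.$$

The quadratic part is

$$H_2(F,\tilde F)=\frac2{w(x)}\int_0^xW(y,x-y)f(y)\tilde f(x-y)\,dy+\frac4{w(x)}\int_0^\infty W(x,y)f(y)\tilde f(x+y)\,dy-\Gamma_2[f]\tilde F, \tag{S4}$$

$$\Gamma_2[f]=\frac4\rho\int_0^\infty\big[W(y,x-y)+W(x,y)-W(x,y-x)\big]f(y)\,dy .$$

Here $W=0$ when an argument is negative. The damping rate in (10) is $\Gamma=\gamma+\Gamma_2$.

By (S2),

$$0\le1-\frac{W(y,x-y)}{w(x)}\le\frac C{1+y}+\frac C{1+x-y},\qquad 0\le1-K\le\frac{C}{1+q^2-k^2}.$$

Since $k=2x/\kappa$, it follows that

$$0\le k-\gamma\le C\kappa^{-1/2},\qquad \int_k^\infty(1-K)\,dq\le C\kappa^{-1/2},\qquad\int_0^q(1-K)\,dk\le C. \tag{S5}$$

Without $H$, (S3) is a solvable fragmentation equation [13]. Its propagator is

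$$U(\tau)F=e^{-k\tau}(1+\tau I)^4F=e^{-k\tau}\Big[F+\tau\int_k^\infty P\big(\tau(q-k)\big)F(q)\,dq\Big], \tag{S6}$$

where $P(u)=4+6u+2u^2+u^3/6$. To verify this, differentiate in $k$ to see that $IU(\tau)F=e^{-k\tau}I(1+\tau I)^3F$, and then differentiate (S6) in $\tau$.

For $j\ge1$, let $X_j$ have the norm $\|F\|_j=\int k^2(1+k^j)|F|\,dk$. The norm of $X_1$ is equivalent to the sum of the number $N=\int\rho|f|\,dx$ and the energy. Under $U$,

$$\partial_\tau\int k^iF\,dk=\frac{3-i}{i+1}\int k^{i+1}F\,dk .$$

Thus $U$ extends from functions of bounded support to a positive, strongly continuous semigroup on $X_j$, of norm at most $1+\tau/3$. By (S5), $H_1$ is bounded on $X_j$. By (S1),

$$|\Gamma_2|\le CN,\qquad\|H_2(F,\tilde F)\|_j\le C_j\big(N\|\tilde F\|_j+\tilde N\|F\|_j\big). \tag{S7}$$

By a solution we mean a continuous $X_1$-valued fixed point of

$$\mathcal TF(\tau)=U(\tau)F^0+\int_0^\tau U(\tau-\tau')H[F(\tau')]\,d\tau'. \tag{S8}$$

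Since $H$ is Lipschitz on bounded sets, the contraction argument [15] gives a unique solution. It depends continuously on $F^0$ and exists as long as its norm stays bounded. By (S7), it remains in $X_j$ if it starts there.

The solution is nonnegative. Indeed, the operator $F\mapsto-\gamma F+4\int_k^\infty KF$ generates a positive semigroup, first on functions of bounded support and then by density. The remaining terms preserve positivity once a large multiple of $F$ is added, because $|\Gamma_2|\le CN$.

Suppose that all moments are finite, and let $\psi$ have polynomial growth. Put $\Psi(y,z)=W(y,z)[\psi(y+z)-\psi(y)-\psi(z)]$. Then (1) gives

$$\frac d{d\tau}\int\psi\rho f\,dx=4\iint_{y<z}[\Psi(y,z)-\Psi(y,z-y)]f(y)f(z)\,dy\,dz-2\int f(x)\int_0^x\Psi(y,x-y)\,dy\,dx. \tag{S9}$$

Taking $\psi=x$ shows that $L$ is conserved. For $\psi=1$, the quadratic term is nonpositive because $W$ is increasing. Hence $\dot N\le\int k\rho f\,dx\le\sqrt{2LN}$, and

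$$N(\tau)\le2N(0)+L\tau^2 . \tag{S10}$$

The solution is therefore global. Continuous dependence extends these conclusions to all nonnegative data in $X_1$. Under (4), $N(0)\le C$.

### C. Proof of Theorem 1

*The function $\Theta$.* Its Taylor coefficients obey

$$(j+1)(5j+9)a_{j+1}=\tfrac43\sum_{i=0}^ja_ia_{j-i},\qquad a_0=1 .$$

We have $\sum_i(i+1)(j-i+1)=(j+1)(j+2)(j+3)/6$ and $\frac15<\frac{j+3}{5j+9}\le\frac13$. Induction then gives

$$(j+1)(2/45)^j\le a_j\le(j+1)(2/27)^j .$$

The radius of convergence $\zeta_*$ thus lies in $[27/2,45/2]$. It is a singular point, since the coefficients are positive. Integrating (6) once gives

$$5\zeta\Theta'+4(\Theta-1)=\tfrac43\int_0^\zeta\Theta^2 . \tag{S11}$$

If $\Theta$ were bounded at $\zeta_*$, then $\Theta'$ would be too, and (6) would continue it analytically. Hence $\Theta$ diverges there.

*Notation.* Take $L$ large and $0<\tau\le\tau_1$. Define

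$$\lambda=L\tau^4,\qquad \zeta=L\tau^5\ln_+\frac1{\kappa\tau},\qquad p=\kappa v^2=\frac4{k(k+\kappa)^2},\qquad\Phi=(p+\lambda)e^{-k\tau/2}.$$

Both $p$ and $\Phi$ decrease with $k$, and $1\le k\kappa^2p\le4$. Since $L\tau_1^5\ln(1/\tau_1)\to\zeta_1$, the variable $\zeta$ stays in a fixed compact subset of $[0,\zeta_*)$.

**Lemma 2.** *With $z=\kappa\tau$,*

$$U(\tau)F^0=e^{-k\tau}\big[F^0+\tfrac13\lambda+R\big],\qquad|R|\le Cz(1+z)^3\big(p+\sqrt{\lambda p}\big). \tag{S12}$$

*Consequently $U(\tau)F^0\le C\Phi$, and*

$$e^{-k\tau}|R|\le C\big[\tau+(L\tau)^{-1/3}\big]\Phi . \tag{S13}$$

*Proof.* We have $\int q^3F^0dq=2L$ exactly. Therefore (S6) gives

$$|R|\le C\tau\int_k^\infty(1+q\tau+q^2\tau^2)F^0dq+C\tau^4\Big[\int_0^kq^3F^0dq+k\int_k^\infty q^2F^0dq\Big].$$

From $F^0\le Bp$ we obtain

$$\int_k^\infty F^0\le C\kappa p,\qquad\int_k^\infty qF^0\le\frac C\kappa,\qquad\int_0^kq^3F^0\le Ck .$$

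By Cauchy–Schwarz, $\int_k^\infty q^2F^0\le C\sqrt{L/\kappa}$. Together with $p\ge\kappa^{-3}$, these give (S12).

Powers of $1+z$ are absorbed by $e^{-k\tau/2}$. For $k\le1$, (S13) follows from $z\le3\tau$. For $k\ge1$, use

$$z\,\frac{p+\sqrt{\lambda p}}{p+\lambda}\le2z\Big(\frac p\lambda\Big)^{1/3}\le C(L\tau)^{-1/3}.\qquad∎$$

Let $M(F,\tilde F)$ be the part of the second term in (S4) for which $y=E_q$ with $\kappa<q<1/\tau$. It vanishes when $\kappa\tau\ge1$.

**Lemma 3.** *If $|F|,|\tilde F|\le\Phi$, then*

$$|H_1F|\le C\kappa^{-1/2}\Phi,\qquad|\Gamma_2[f]|\le C(\kappa^{-1}+\lambda),$$

$$|H_2-M|\le C(\kappa^{-1}+\lambda)\Phi,\qquad|M|\le C\big(\kappa^{-1}+\lambda\ln\tfrac1\tau\big)\Phi .$$

*Proof.* The first bound follows from (S5) and the monotonicity of $\Phi$.

For the others, note that $w|f|$ and $w|\tilde f|$ are at most $CVe^{-k\tau/2}$, where $V=\kappa^{-4}+\lambda/\kappa$. This function decreases, and

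$$V(x/2)\le CV(x),\qquad\kappa Ve^{-k\tau/2}\le\Phi,\qquad\int_{q\le2\kappa}V(y)\,dy\le C(1+\lambda\kappa).$$

Apply the upper bound (S1) to the two integrals in (S4). In the first, one energy is at least $x/2$, and the two momenta sum to at least $k$. In the second, $x+y\ge x$. The first term and the part $q\le\kappa$ of the second are thus at most

$$C(1+\lambda\kappa)V(x)e^{-k\tau/2}\le C(\kappa^{-1}+\lambda)\Phi .$$

For $q>\kappa$, the integrand of the second term is at most

$$Ce^{-k\tau/2}\,(q^{-7}+\lambda^2/q)\,e^{-q\tau/2}\,dq .$$

The range $q>\max(\kappa,1/\tau)$ contributes at most $C(\kappa^{-6}+\lambda^2)e^{-k\tau/2}$. The range defining $M$ obeys the same bound with $\lambda^2$ replaced by $\lambda^2\ln(1/\tau)$.

The bracket in $\Gamma_2$ lies between $0$ and $Cw(x)w(y)$. For $q>2\kappa$ we have $y\ge2x$, and (S2) bounds it by $Cw(x)/y$. The ranges $q\le2\kappa$ and $q>2\kappa$ therefore contribute at most $C(1+\lambda\kappa)/\kappa$ and $C(1+\lambda)/\kappa$. This also bounds the last term in (S4). ∎

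**Lemma 4.** *Let $0<\tau'\le\tau$, and let $\lambda',\Phi'$ denote the values at time $\tau'$. Then*

$$U(\tau-\tau')[\lambda'\Phi']\le C\lambda\Phi,\qquad U(\tau-\tau')[\kappa^{-1/2}\Phi']\le C\Big(1+\frac1{L\sqrt{\tau'}}\Big)\Phi .$$

*Proof.* For nonincreasing $\chi\ge0$, (S6) gives

$$U(\tau-\tau')[\chi e^{-k\tau'/2}]\le C(\tau/\tau')^4\chi e^{-k\tau/2}.$$

Since $(\tau/\tau')^4\lambda'=\lambda$, this handles every term containing $\lambda'$.

The remaining term has $\chi=\kappa^{-1/2}p$. Here $I\chi\le C\kappa\chi$ and $\chi\le4k^{-7/2}$. Using $P(u)\le C(1+u^3)$, we obtain the bound

$$Ce^{-k\tau/2}\big[(1+\kappa\tau)\chi+\tau^4/\sqrt{\tau'}\big].$$

If $\kappa\tau\le4$, the first term in brackets is at most $5p$. Otherwise it is at most $C\tau\kappa^{-5/2}\le C\tau^4/\sqrt{\tau'}$. Finally, $\tau^4=\lambda/L$. ∎

*Approximate solution.* Put

$$F^a=U(\tau)F^0+Z,\qquad Z=\tfrac13\lambda[\Theta(\zeta)-1].$$

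The function $Z$ vanishes for $\kappa\tau\ge1$, and $0\le Z\le C\lambda\zeta=C\lambda^2\tau\ln_+(1/\kappa\tau)$. Hence

$$F^a\le C\Phi,\qquad kZ+IZ\le C\lambda\Phi . \tag{S14}$$

Suppose $\kappa\tau<1$, and write $\Theta_q=\Theta(L\tau^5\ln(1/q\tau))$. By (S11),

$$\partial_\tau Z=\frac{4\lambda}{9\tau}\int_0^\zeta\Theta^2-\frac{\lambda^2}3\Theta'(\zeta)=\frac{4\lambda^2}9\int_\kappa^{1/\tau}\Theta_q^2\,\frac{dq}q+O(\lambda^2). \tag{S15}$$

For $\kappa<q<1/\tau$, the momentum belonging to the energy $x+E_q$ lies in $[q,q+k]$. By (S12), both $f^a(E_q)$ and $f^a(x+E_q)$ equal

$$\frac\lambda{3q}\Big[\Theta_q+O\Big(\frac\kappa q+q\tau\Big)\Big]+O(q^{-4}).$$

Also $W(x,E_q)\,dE_q/w(x)=[1+O(q^{-2})]\,q\,dq$. The errors $\kappa/q$ and $q\tau$ have bounded integrals against $dq/q$ on this range. Therefore

$$M(F^a,F^a)=\frac{4\lambda^2}9\int_\kappa^{1/\tau}\Theta_q^2\,\frac{dq}q+O(\lambda^2+\kappa^{-6}).$$

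The leading term is the same as in (S15). With Lemma 3 and (S14), we conclude that for all $k$

$$\big|H[F^a]-(\partial_\tau+k-4I)Z\big|\le C(\kappa^{-1/2}+\lambda)\Phi .$$

Since $Z$ vanishes at $\tau=0$, Duhamel's formula and Lemma 4 yield

$$|\mathcal TF^a-F^a|\le C\eta\Phi,\qquad\eta(\tau)=\tau+L^{-1}+L\tau^5. \tag{S16}$$

*Stability.* Define $F_{j+1}=\mathcal TF_j$, starting from $F_0=F^a$, and let $d_j(\tau)=\operatorname{ess\,sup}_k|F_j-F^a|/\Phi$. If $d_j\le1$ on $[0,\tau_1]$, then bilinearity, Lemmas 3 and 4, and (S16) give

$$d_{j+1}(\tau)\le C_1\eta(\tau)+C_1\int_0^\tau\mu(\tau')d_j(\tau')\,d\tau',\qquad\mu(\tau')=\frac1{\sqrt{\tau'}}+L\tau_1^4\ln\frac1{\tau'} .$$

The integral $\int_0^{\tau_1}\mu$ is bounded uniformly in $L$, while $\eta$ is increasing and $\eta(\tau_1)\to0$. For large $L$, induction therefore gives

$$d_j(\tau)\le C_1\eta(\tau)\exp\Big(C_1\int_0^\tau\mu\Big)\le C\eta(\tau)\le1$$

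for every $j$.

In particular, all iterates have $N\le C(1+L\tau_1^2)$. By (S7) and the same induction, they are bounded in $X_1$, uniformly in $j$ and $\tau\le\tau_1$. Since $H$ is Lipschitz on bounded sets, the Volterra iteration converges on the whole interval to the solution. Hence

$$|F-F^a|\le C\eta\Phi\qquad(0<\tau\le\tau_1). \tag{S17}$$

For $\tau\ge1/L$ we have $L^{-1}\le\tau=(L\tau)^{-1/4}(L\tau^5)^{1/4}\le\delta$. Also $(1-e^{-k\tau})Z\le CL\tau^5\Phi$ by (S14). Combining these facts with (S12), (S13) and (S17) proves (7). ∎

*Consequences.* Since $F\le C\Phi$, Lemma 3 and (S5) give $|\Gamma-k|\le C(1+\lambda)$. This proves (10).

Equation (9) follows from (7) and $1+2v^2=(k^2+2)/2E_k$.

For (8), use $1-n_0/n=(2\alpha/\pi)\int k^2\bar n_k\,dk$. By dominated convergence, the terms without $\lambda$ contribute $\int k^2dk/2E_k^2=\pi/2$ in the limit. Since $\Theta-1\le C\zeta$, the cascade contributes $(L\tau^2/3)[1+O(\delta)]$. The remainder contributes $O(\delta(1+L\tau^2))$.

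### D. Proof of Theorem 2

*Early times.* Suppose $L\tau^5\to0$, and fix $b>0$. By (S10), the fraction of the energy at $x\le bT$ is at most

$$bTN/L\le Cb\big[L^{-3/5}+(L\tau^5)^{2/5}\big]\to0 .$$

For $f_T$, that fraction approaches one as $b\to\infty$, uniformly in large $T$. Thus $\Delta\to1$.

For late times we use the moment and entropy methods of kinetic theory, keeping all constants independent of $L$. We first derive (S18)–(S20) for the regularized data $f^0\mathbf 1_{x<1/\nu}+\nu e^{-x}$. These solutions have all moments, and $\ln(1+1/f)$ grows at most linearly in $x$ on bounded time intervals, since $\Gamma\le k+CN$. All the differentiations below are then justified.

*Energy at large momentum.* Let $m_j=\int x^j\rho f\,dx$, and take $\psi=x^3$ in (S9). Then $\Psi=3yz(y+z)W$. For $y<z$, Lemma 1 gives

$$\Psi(y,z)-\Psi(y,z-y)\le Cy^2z\,w(y)w(z)\le Cyz\,\rho(y)\rho(z).$$

For $x\ge1$, it also gives $\int_0^x\Psi(y,x-y)\,dy\ge cx^4\ge cx^{7/2}\rho$. With Jensen's inequality,

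$$\dot m_3\le CL^2-c\,m_{7/2}\le CL^2-cL(m_3/L)^{5/4}.$$

Comparison yields $m_3/L\le C(L^{4/5}+\tau^{-4})$. By interpolation,

$$m_j\le CLT^{j-1}\qquad(1\le j\le3,\ \ \tau\ge L^{-1/5}). \tag{S18}$$

*Energy at small momentum.* Define

$$Y=\iint_{y<z}y^2W(y,z)f(y)f(z)\,dy\,dz .$$

With $\psi=x^2$, monotonicity of $W$ gives $\dot m_2\ge8Y-Cm_{5/2}$. Hence

$$\int_{\tau/2}^\tau Y\,d\tau'\le C\tau T^4\qquad(\tau\ge2L^{-1/5}). \tag{S19}$$

*Entropy.* Let $S=\int\rho\,h(f)\,dx$, where $h(f)=(1+f)\ln(1+f)-f\ln f$. Put $\phi=f/(1+f)$ and

$$D=\iint W(y,z)\,[1+f(y+z)]\,[\phi(y)\phi(z)-\phi(y+z)]^2\,dy\,dz .$$

We have $\dot S=\iint J\ln(\phi_1\phi_2/\phi_3)$ and $J=2W(\phi_1\phi_2-\phi_3)\prod_i(1+f_i)$. Since $(u-u')\ln(u/u')\ge(u-u')^2$ on $(0,1]$, it follows that $\dot S\ge2D$. The distribution $f_T$ maximizes $S$ at fixed energy, so

$$S\text{ is nondecreasing},\qquad\int_0^\infty D\,d\tau\le S[f_T]\le CT^{3/2}. \tag{S20}$$

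Now let $\nu\to0$. The entropy is continuous in $X_1$, because for every $\beta>0$

$$|h(f)-h(\tilde f)|\le h(|f-\tilde f|)\le\beta x|f-\tilde f|-\ln(1-e^{-\beta x}),$$

and the last term has a $\rho$-integral of at most $C\beta^{-3/2}$. Continuous dependence and Fatou's lemma extend (S18)–(S20) to the original solution.

The entropy deficit controls $\Delta$. Concavity of $h$, equality of the energies, and $h'(f_T)=x/T$ give

$$S[f_T]-S[f]\ge\int\rho\,\frac{(f_T-f)_+^2}{2f_T(1+f_T)}\,dx .$$

Also $\Delta=L^{-1}\int x\rho(f_T-f)_+dx$ and $\int x^2\rho f_T(1+f_T)\,dx\le CT^{7/2}$. By Cauchy–Schwarz,

$$\Delta^2\le CT^{-3/2}\big(S[f_T]-S[f]\big). \tag{S21}$$

*Choice of time.* Suppose $L\tau^5\to\infty$. By monotonicity of $S$, it suffices to show that the right side of (S21) tends to zero at some earlier times. We may thus replace $\tau$ by $\min(\tau,L^{-1/10})$. Then $N=o(L)$ by (S10). It also suffices to prove convergence along a further subsequence of any subsequence.

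By (S19) and (S20), there is a time in $[\tau/2,\tau]$ at which

$$Y\le CT^4,\qquad D\le CT^{3/2}/\tau=o(T^2).$$

We work at that time. For $b\ge1$, (S1) gives $Y\ge cb^2(\int_b^{2b}f\,dx)^2$. The energy in $[b,2b]$ is therefore at most $C\sqrt{bY}$. Summing over dyadic intervals and using (S18), we find for fixed $0<\theta<1$

$$\frac1L\int_{x\notin[\theta T,\,T/\theta]}x\rho f\,dx\le\frac NL+C\sqrt\theta+C\theta^2 . \tag{S22}$$

*Identification of the limit.* Label the sequence by $j$, and set $g_j(\xi)=f(T\xi)$ and $\phi_j=g_j/(1+g_j)$. On compact sets of positive arguments, $W(Ty,Tz)\to1$ and $\rho(T\xi)/\sqrt T\to\sqrt{2\xi}$ uniformly. On every compact subset of $(0,\infty)^2$, therefore,

$$\iint[1+g_j(y+z)]\,[\phi_j(y)\phi_j(z)-\phi_j(y+z)]^2\,dy\,dz\to0 . \tag{S23}$$

Take a weak-$*$ limit $\phi$ of the bounded functions $\phi_j$. Tensor products pass to this limit, so $\phi(y)\phi(z)=\phi(y+z)$ almost everywhere.

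If $\phi=0$, the convergence is strong in $L^1_{\rm loc}$ by positivity. Otherwise choose a compact interval $Q$ with $\int_Q\phi>0$. By (S23),

$$\phi_j(y)\int_Q\phi_j-\int_{y+Q}\phi_j\to0\quad\text{in }L^2_{\rm loc}.$$

The last integral converges pointwise and boundedly. The convergence of $\phi_j$ is thus strong again, and $\phi$ has a continuous version. In both cases $\phi=e^{-\beta\xi}$ with $0\le\beta\le\infty$.

Pass to an almost everywhere convergent subsequence. The energy bound and Fatou's lemma exclude $\beta=0$.

To exclude concentration of $g_j$, define

$$\bar\phi_j(\xi)=\frac2\xi\int_{\xi/4}^{3\xi/4}\phi_j(y)\phi_j(\xi-y)\,dy .$$

On any compact interval, $\bar\phi_j\to e^{-\beta\xi}$ uniformly. Hence eventually $\bar\phi_j\le1-2\sigma$ there, for some $\sigma>0$. Jensen's inequality and (S23) give $\int(1+g_j)(\phi_j-\bar\phi_j)^2d\xi\to0$ on that interval. The integral of $g_j$ over the part where $\phi_j>1-\sigma$ therefore tends to zero, and elsewhere $g_j\le1/\sigma$. It follows that

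$$g_j\to(e^{\beta\xi}-1)^{-1}\quad\text{in }L^1_{\rm loc}(0,\infty).$$

By (S22), no energy is lost at $\xi=0$ or $\xi=\infty$. Energy conservation and the definition of $T$ then force $\beta=1$. Fatou's lemma gives

$$\liminf T^{-3/2}S[f]\ge\int_0^\infty\sqrt{2\xi}\;h\Big(\frac1{e^\xi-1}\Big)d\xi=\lim T^{-3/2}S[f_T].$$

The right side of (S21) tends to zero, which completes the proof. ∎
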